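\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bdf}{\boldsymbol{f}}
\newcommand{\bdg}{\boldsymbol{g}}
\newcommand{\MNW}{\mathrm{MNW}}
\newcommand{\avg}{\operatorname{avg}}

\title{Derandomizing Truthful Cake Cutting:\\ Nash Welfare Guarantees Without Lotteries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study truthful mechanisms that divide a cake among $n$ agents with piecewise constant valuations. A mechanism that is truthful in expectation can give every agent a $1/e$ fraction of her utility in the Maximum Nash Welfare (MNW) allocation. Bei, Tao, Wu and Yang asked whether a deterministic truthful mechanism can offer any non-trivial guarantee of this kind.

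We answer this question through a general reduction: with free disposal, \emph{every} mechanism that is truthful in expectation can be turned into a deterministic and exactly truthful one. When each valuation has at most $k$ pieces, every agent keeps an $\alpha(k)$ fraction of her expected utility in the original mechanism, evaluated at an arbitrarily close profile. Here $\alpha$ is any positive non-increasing function that starts below $1/3$ and tends to $0$, so it can be constant on any prescribed range and decay arbitrarily slowly afterwards. For two agents, $1/3$ improves to $1/2$, which is optimal. If the heights of the valuations are bounded as well, the loss can be made arbitrarily small.

In particular, for any number of agents and any prescribed bound on $k$, there is a deterministic truthful mechanism that is $1/9$-MNW, and with bounded heights there is one that is $(1/e-\delta)$-MNW. Whether a single mechanism achieves a constant for all $k$ remains open.
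\end{abstract}

\section{Introduction}

In cake cutting, a divisible heterogeneous resource, modeled as the interval $[0,1]$, is shared among $n$ agents who value its parts differently. Each agent describes her preference by a density function, which is usually taken to be piecewise constant. The standard benchmark for a good division is the Maximum Nash Welfare (MNW) allocation, which maximizes the product of the utilities and is both envy-free and Pareto optimal \cite{Wel85}. An allocation is \emph{$\alpha$-MNW} if every agent receives at least an $\alpha$ fraction of her MNW utility. Proportionality guarantees only $\alpha=1/n$, so the goal is a factor that does not depend on $n$.

Agents may misreport their densities, and what can be achieved truthfully seems to depend heavily on randomization. For homogeneous divisible items, the Partial Allocation (PA) mechanism of \cite{CGG13} is truthful and $1/e$-MNW. For cake cutting, \cite{BTWY23} shows that the same guarantee is achieved by a randomized version of PA that is truthful in expectation. The deterministic version is manipulable: an agent can move her breakpoints so that the discarded portions are the ones she does not want. Its \emph{incentive ratio}, the largest factor that an agent can gain by lying, lies between $e^{1/e}$ and $e$, and that of the MNW mechanism is $2$ \cite{BTWY23}.

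For deterministic truthful mechanisms on general piecewise constant valuations, the known results are negative. No such mechanism is proportional, even for two agents \cite{BST23}. Bei, Tao, Wu and Yang \cite{BTWY23} asked whether one can have any non-trivial Nash welfare guarantee. They noted that even a much weaker question of \cite{BST23} was open: can every agent always be given a positive value? Behind both questions is a broader one: \emph{How much does truthful cake cutting really gain from randomization?}

\subsection{Our Results}

We show that it gains at most a factor that grows arbitrarily slowly with the number of pieces. Our main result (Theorem~\ref{thm:main}) converts any mechanism $R$ that is truthful in expectation into a deterministic mechanism that is truthful on all piecewise constant valuations. If every density has at most $k$ pieces, each agent receives an $\alpha(k)$ fraction of her utility under $R$ at a profile arbitrarily close to the true one. The designer may choose any positive non-increasing $\alpha$ with $\alpha(1)<1/3$ and $\alpha(k)\to0$, and for two agents $\alpha(1)<1/2$ suffices. The factor does not depend on $n$, on the widths of the pieces, or on their heights.

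We then ask how much loss is necessary. If both the number of pieces and the normalized heights are bounded in advance, the factor improves to $1-\epsilon$ (Theorem~\ref{thm:lossless}). Without a bound on the heights, no factor above $1/2$ is possible, even for three pieces (Theorem~\ref{thm:half}). Hence our constant for two agents is optimal.

Finally, we apply the reduction to the randomized PA mechanism (Theorem~\ref{thm:mnw}). For every $n$, we obtain a deterministic truthful mechanism that is $\alpha(k)$-MNW, for any $\alpha$ as above with $\alpha(1)<1/(3e)$. For instance, $\alpha(k)$ can be $1/9$ for $k\le 10^{100}$ and $1/(9\log^* k)$ beyond. This answers the question of \cite{BTWY23}, and with it the positive-value question of \cite{BST23}. With bounded pieces and heights, we come arbitrarily close to the randomized guarantee of $1/e$.

We do not obtain a single mechanism with a constant guarantee for all $k$. Our mechanisms also discard cake, and they are not computationally efficient.

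\subsection{Related Work}

Deterministic truthful and envy-free mechanisms are known for piecewise uniform valuations \cite{CLPP13,BHS20} and for monotone piecewise constant valuations \cite{BST23}. For general piecewise constant valuations, \cite{AY14,BCH17,ML17} prove impossibility results under extra requirements such as Pareto optimality, non-wastefulness or connected pieces, and \cite{BST23} rules out proportionality without them. In the Robertson--Webb query model, deterministic truthful protocols cannot serve every agent \cite{BM15}. Randomized mechanisms that are fair and truthful in expectation appear in \cite{MT10,CLPP13,AY14}.

General derandomization theorems are known in other settings. For Bayesian incentive compatibility with independent atomless types, randomization is unnecessary \cite{CHLS19}. For dominant strategies, \cite{AFG11,BNW15} derandomize digital goods auctions through hat guessing puzzles, approximately preserving revenue. Like those works, we treat agents asymmetrically and compute each agent's offer from the reports of the others. Our setting has no prior and no payments, and we must preserve the utility of each agent. The perturbation argument in Lemma~\ref{lem:smooth} adapts the shifting argument used for follow-the-perturbed-leader algorithms \cite{KV05}.

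\section{Preliminaries}

There are $n\ge2$ agents. A \emph{density} is a piecewise constant function $f:[0,1]\to\R_{\ge0}$ with $\int f>0$. Its \emph{pieces} are its maximal intervals of constancy, and its \emph{breakpoints} are the points that separate them. We ignore sets of measure zero, write $|A|$ for the length of $A$, and write $\avg_A z=\frac1{|A|}\int_A z$. Agent $i$ has density $f_i$ and values a set $A$ at $v_i(A)=\int_A f_i$. A density is \emph{normalized} if $\int f=1$, and a normalized density is \emph{$b$-simple} if it has at most $b$ pieces and $f\le b$. An interval is \emph{cut} by $f$ if its interior contains a breakpoint of $f$.

An \emph{allocation} gives the agents disjoint finite unions of intervals. As in \cite{CGG13} and in the PA mechanisms of \cite{BTWY23}, we assume \emph{free disposal}, so some cake may remain unallocated. A deterministic mechanism $M$ maps each profile $\bdf=(f_1,\dots,f_n)$ to an allocation $(M_1(\bdf),\dots,M_n(\bdf))$. It is \emph{truthful} if $v_i(M_i(\bdf))\ge v_i(M_i(f_i',\bdf_{-i}))$ for all $\bdf$, $i$ and $f_i'$. Our mechanisms begin by normalizing every report, so we state their guarantees for normalized profiles.

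We describe a randomized mechanism $R$ by its marginals. The measurable function $R_i(\bdf):[0,1]\to[0,1]$ gives the probability that agent $i$ receives each point, so $\sum_iR_i(\bdf)\le1$. The mechanism is \emph{truthful in expectation} if $\int f_i\,R_i(\bdf)\ge\int f_i\,R_i(f_i',\bdf_{-i})$ for all $\bdf$, $i$ and $f_i'$. An agent's utility under $R$ may be discontinuous in the other reports, so we use the following benchmark.

\begin{definition}[Robust Utility]
For $\epsilon>0$, the \emph{$\epsilon$-robust utility} of agent $i$ under $R$ at a normalized profile $\bdf$ is
\[
r_i^\epsilon(\bdf)=\inf\Bigl\{\int g_i\,R_i(\bdg)\ :\ \bdg\text{ is a profile with }\|g_j-f_j\|_1\le\epsilon\text{ for all }j\Bigr\}.
\]
\end{definition}

\subsection{Maximum Nash Welfare}

An MNW allocation maximizes $\prod_iv_i(A_i)$. All MNW allocations give agent $i$ the same value, which we denote by $\MNW_i(\bdf)$. The first-order optimality condition, also known as proportional fairness (see \cite{CGG13}), states that every allocation $B$ satisfies
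\begin{equation}\label{eq:pf}
\sum_j\frac{v_j(B_j)}{\MNW_j(\bdf)}\le n.
\end{equation}
Giving the whole cake to agent $i$ in \eqref{eq:pf} shows that $\MNW_i(\bdf)\ge\frac1n\int f_i$.

\begin{theorem}[\cite{CGG13,BTWY23}]\label{thm:pa}
The randomized PA mechanism is truthful in expectation, and at every profile $\bdf$ it gives each agent $i$ an expected utility of at least $\MNW_i(\bdf)/e$.
\end{theorem}

The next lemma shows that, for this benchmark, robust utility loses almost nothing.

\begin{lemma}\label{lem:cont}
Let $\bdf$ be normalized, and let $\|g_j-f_j\|_1\le\epsilon\le1/2$ for all $j$. Then $\MNW_i(\bdg)\ge(1-n\sqrt{3\epsilon})\,\MNW_i(\bdf)$ for all $i$.
\end{lemma}

\begin{proof}
Let $u_j=\MNW_j(\bdf)\ge1/n$, $u_j'=\MNW_j(\bdg)\ge1/(2n)$ and $t_j=u_j'/u_j$. Apply \eqref{eq:pf} at each of the two profiles to an MNW allocation of the other. This gives $\sum_j(u_j'-\epsilon)/u_j\le n$ and $\sum_j(u_j-\epsilon)/u_j'\le n$. Adding the two inequalities,
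\[
\sum_j\frac{(1-t_j)^2}{t_j}=\sum_j\Bigl(t_j+\frac1{t_j}-2\Bigr)\le3\epsilon n^2 .
\]
Hence $(1-t_i)^2\le3\epsilon n^2$ whenever $t_i<1$.
\end{proof}

\section{Derandomizing Truthful Mechanisms}\label{sec:main}

In this section, we prove our main theorem. Let $c_2=1/2$, and let $c_n=1/3$ for $n\ge3$.

\begin{theorem}\label{thm:main}
Let $R$ be truthful in expectation, let $\epsilon>0$, and let $\alpha:\{1,2,\dots\}\to(0,c_n)$ be non-increasing with $\alpha(k)\to0$. Then there is a deterministic truthful mechanism $M$ such that, for every $k$ and every normalized profile $\bdf$ whose densities have at most $k$ pieces each,
\[
v_i(M_i(\bdf))\ge\alpha(k)\cdot r_i^\epsilon(\bdf)\qquad\text{for all }i.
\]
\end{theorem}

We offer each agent a menu of bundles that depends only on the other reports, and we give her a best bundle on it. Truthfulness is then automatic. The work lies in making the chosen bundles disjoint.

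A menu rounds the fractional outcomes of $R$ on a grid that is very fine compared with the other reports. An agent may take a prescribed fraction of each grid cell, and she cares which part she takes only if the cell contains one of her breakpoints. Thus only the agent with the most complicated report can gain much from the rounding, and we let her do so.

Two difficulties remain. First, the grid of this agent depends on the other reports, so the other menus must stay out of her way on many grids at once. Lemma~\ref{lem:room} shows that enough cake is left for this. Second, rounding slightly changes everyone's preferences over the outcomes of $R$, and this could send many agents to the same place. We prevent it by smoothing $R$.

\subsection{Smoothing}

The following lemma gives a version of $R$ in which nearly optimal misreports are jointly feasible, up to a small error.

\begin{lemma}\label{lem:smooth}
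Let $R$ be truthful in expectation, let $0<\gamma\le1$, and divide the cake into $G$ equal cells. Put $J=\lceil4n/\gamma\rceil$ and $\xi(G)=\gamma^2/(8nJG)$. There is a rule $S$ that maps each profile $\bdg$ to measurable functions $S_i(\bdg):[0,1]\to[0,1+\gamma]$ with the following properties.
\begin{enumerate}
\item[(S1)] $\int g_i\,S_i(\bdg)\ge\int g_i\,S_i(g_i',\bdg_{-i})$ for all $\bdg$, $i$ and $g_i'$.
\item[(S2)] For all $\bdg$ and $i$, there is a profile $\tilde\bdg$ with $\|\tilde g_j-g_j\|_1\le\gamma\int g_j$ for all $j$ and $\int g_i\,S_i(\bdg)\ge\int\tilde g_i\,R_i(\tilde\bdg)$.
\item[(S3)] Suppose that $\int g_j\ge1/2$ for all $j$. For each agent $j$ in a set $P$, let $z_j=S_j(g_j',\bdg_{-j})$ satisfy $\int g_jz_j\ge\int g_j\,S_j(\bdg)-\xi(G)$. Then $\sum_{j\in P}\avg_Wz_j\le1+2\gamma$ for every cell $W$.
\end{enumerate}
\end{lemma}

We prove Lemma~\ref{lem:smooth} in Appendix~\ref{app:smooth}.

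\subsection{Levels and Grids}

Fix $\gamma\le1/4$ such that $1/\gamma$ is an integer, $3\gamma\le\epsilon$, and $\alpha(1)(1+3\gamma)\le c_n(1-\gamma)^2$. Since $\alpha(k)\to0$, there are positive integers $b_1<b_2<\cdots$ such that $\alpha(k)\le\alpha(1)\gamma^m$ whenever $k>b_m$. Let $d(k)$ be the number of indices $m$ with $b_m<k$. Then
\begin{equation}\label{eq:alpha}
\alpha(k)\le\frac{c_n(1-\gamma)^2}{1+3\gamma}\,\gamma^{d(k)}\qquad\text{for all }k.
\end{equation}
The \emph{level} $\ell_i$ of agent $i$ is the least $\ell\ge1$ such that $\ell\equiv i\pmod n$ and her normalized report is $b_\ell$-simple. Different agents have different levels.

Put $\eta_m=\gamma2^{-m}/n$. Choose positive integers $G_1,G_2,\dots$ in turn, with $G_{m+1}$ a multiple of $G_m/\gamma$, so large that for all $m$,
\begin{equation}\label{eq:grid}
\frac{b_m^2}{G_m}\le\frac{\eta_m}{16},\qquad
\frac{b_m}{G_{m+1}}\le\frac{\gamma}{G_m},\qquad
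\zeta_m:=\frac{nb_m^2}{\alpha(b_m)G_{m+1}}\le\min\Bigl\{\frac{\eta_m}8,\frac{\xi(G_m)}3\Bigr\}.
\end{equation}
The \emph{$m$-cells} are the $G_m$ equal intervals of the cake, so each grid refines the previous one. The \emph{gap} $\Gamma_m$ consists of the leftmost $\gamma$ fraction of every $m$-cell. It is a union of $(m+1)$-cells.

For a density $f$, let $T_m(f)$ be the union of the $(m+1)$-cells outside $\Gamma_m$ that are cut by $f$. For $\ell\le m$, define the \emph{usable set}
\[
U(f,\ell,m)=[0,1]\setminus\bigl(T_\ell(f)\cup T_{\ell+1}(f)\cup\dots\cup T_{m-1}(f)\cup\Gamma_m\bigr),
\]
where only $\Gamma_m$ is removed if $\ell=m$. The usable set is a union of $(m+1)$-cells. The point of the next lemma is that its bound does not depend on $m-\ell$.

\begin{lemma}\label{lem:room}
If $f$ has $k$ pieces, then $|U(f,\ell,m)\cap W|\ge(1-\gamma)^2\gamma^{d(k)}|W|$ for every $\ell$-cell $W$.
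\end{lemma}

\begin{proof}
Let $t$ be the least index in $\{\ell,\dots,m\}$ with $t=m$ or $b_t\ge k$. Then $t-\ell\le d(k)$. Let $Y=W\cap\Gamma_\ell\cap\dots\cap\Gamma_{t-1}$, with $Y=W$ if $t=\ell$. The set $Y$ is a union of $t$-cells, has length $\gamma^{t-\ell}|W|$, and is disjoint from $T_\ell(f),\dots,T_{t-1}(f)$.

If $t<m$, then $T_t(f),\dots,T_{m-1}(f)$ all lie within the $(t+1)$-cells cut by $f$. There are fewer than $k\le b_t$ such cells, so by \eqref{eq:grid} they fill at most a $\gamma$ fraction of any $t$-cell. In both cases, $W\setminus(T_\ell(f)\cup\dots\cup T_{m-1}(f))$ has length at least $(1-\gamma)\gamma^{d(k)}|W|$. This set is a union of $m$-cells, so removing $\Gamma_m$ leaves a $1-\gamma$ fraction of it.
\end{proof}

\subsection{The Menus}

The menu of agent $i$ is built from the other reports in four steps.

\begin{enumerate}
\item Let $h$ be the other agent with the highest level, let $L=\ell_h$, and let $\rho=\alpha(k_h)$, where $k_h$ is the number of pieces of $f_h$. Let $\ell_0$ be the highest level among the agents other than $i$ and $h$, with $\ell_0=1$ if $n=2$.

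\item For $\ell\ge\ell_0$, let $m(\ell)=\max\{\ell,L\}$ and $U_\ell=U(f_h,\ell,m(\ell))$. For a density $f$, let $f^{[\ell]}$ be the function equal to $\avg_{U_\ell\cap W}f$ on each $\ell$-cell $W$.

\item Define the \emph{proxies} $g_h=f_h$ and $g_j=f_j^{[\ell_0]}$ for $j\ne i,h$. Let $S$ be the rule of Lemma~\ref{lem:smooth} for $G=G_{\ell_0}$, and let
\[
Z=\{S_i(g',\bdg_{-i}):g'\text{ is a density}\}.
\]
Replace every function in $Z$ by its averages on the $\ell$-cells, and let $Z_\ell$ be the closure of the resulting set. We view $Z_\ell$ as a compact subset of $[0,1+\gamma]^{G_\ell}$, and write $z(W)$ for the value of $z\in Z_\ell$ on $W$.

\item An \emph{option} is a pair $(\ell,z)$ with $\ell\ge\ell_0$ and $z\in Z_\ell$. Its \emph{open cells} are the $(m(\ell)+1)$-cells in $U_\ell$ that are not cut by any $f_j$ with $j\ne i$. If $Q$ is an open cell inside the $\ell$-cell $W$, its \emph{share} is
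\[
x_Q=\rho\,\bigl(z(W)+\eta_\ell\bigr)\frac{|W|}{|U_\ell\cap W|}.
\]
A bundle $A$ is \emph{admissible} for the option if it lies in the open cells and $|A\cap Q|\le x_Q|Q|$ for each of them.
\end{enumerate}

The menu consists of all bundles that are admissible for some option. We record two bounds. If $f$ is $b_\ell$-simple, then $f^{[\ell]}$ and $f$ differ on fewer than $b_\ell$ of the $\ell$-cells, so
\begin{equation}\label{eq:proxy}
\|f^{[\ell]}-f\|_1\le b_\ell^2/G_\ell\le\eta_\ell/16.
\end{equation}
In particular, every proxy is a density with integral in $[1/2,2]$. Moreover, Lemma~\ref{lem:room} and \eqref{eq:alpha} give
\begin{equation}\label{eq:share}
x_Q\le c_n\cdot\frac{z(W)+\eta_\ell}{1+3\gamma}\le c_n.
\end{equation}

Let $V(\ell,z)$ be the largest value, under $f_i$, of a bundle admissible for $(\ell,z)$. It is attained by taking the most valuable $x_Q$ fraction of every open cell $Q$, and it is continuous in $z$. The small bonus $\eta_\ell$ makes the agent avoid options that are finer than she needs.

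\begin{lemma}\label{lem:value}
Let $f_i$ be normalized, and let $\lambda=\max\{\ell_0,\ell_i\}$.
\begin{enumerate}
\item[(a)] If $m=m(\ell)\ge\ell_i$, then $\bigl|V(\ell,z)/\rho-\int f_i^{[\ell]}\,(z+\eta_\ell)\bigr|\le\zeta_m$ for all $z\in Z_\ell$.
\item[(b)] The maximum of $V$ over all options is attained with $\ell\le\lambda$, and it is at least $\rho\cdot r_i^\epsilon(\bdf)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), extend the formula for $x_Q$ to all $(m+1)$-cells $Q\subseteq U_\ell$. Then
\[
\rho\int f_i^{[\ell]}\,(z+\eta_\ell)=\sum_{Q\subseteq U_\ell}x_Q\int_Qf_i .
\]
If no report cuts $Q$, then $Q$ contributes the same amount to this sum and to $V(\ell,z)$. All reports are $b_m$-simple, so at most $nb_m$ cells are cut. For each of them, both contributions lie in $[0,b_m/G_{m+1}]$. Since $k_h\le b_m$, we have $\rho\ge\alpha(b_m)$, and (a) follows.

For (b), let $u=\int f_i\,S_i(f_i,\bdg_{-i})$. By (S1), $u=\sup_{z\in Z}\int f_iz$. Consider any $\ell\ge\lambda$. Since $f_i^{[\ell]}$ is constant on $\ell$-cells,
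\[
\max_{z\in Z_\ell}\int f_i^{[\ell]}\,(z+\eta_\ell)=\sup_{z\in Z}\int f_i^{[\ell]}\,(z+\eta_\ell).
\]
By \eqref{eq:proxy} and $0\le z+\eta_\ell\le2$, the right side is within $\eta_\ell/8$ of $u+\eta_\ell$. Together with (a) and $\zeta_{m(\ell)}\le\eta_\ell/8$, this yields
\[
u+\tfrac34\eta_\ell\ \le\ \max_{z\in Z_\ell}V(\ell,z)/\rho\ \le\ u+\tfrac54\eta_\ell .
\]
For $\ell>\lambda$ we have $\frac54\eta_\ell\le\frac58\eta_\lambda$, so the best option with $\ell=\lambda$ beats every option with $\ell>\lambda$. The options with $\ell\le\lambda$ form finitely many compact sets. Hence the maximum is attained among them, and it is at least $\rho u$.

Finally, apply (S2) to the profile $(f_i,\bdg_{-i})$. By \eqref{eq:proxy}, the resulting profile $\tilde\bdg$ satisfies $\|\tilde g_j-f_j\|_1\le2\gamma+\gamma\le\epsilon$ for all $j$. Therefore $u\ge r_i^\epsilon(\bdf)$.
\end{proof}

\subsection{Feasibility}

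For each agent, select a best option with $\ell\le\lambda$, breaking ties lexicographically. We now show that all these options can be served at once.

\begin{lemma}\label{lem:feasible}
There is an allocation in which every agent receives a most valuable bundle admissible for her selected option.
\end{lemma}

\begin{proof}
Rename the agents so that $\ell_1>\ell_2>\dots>\ell_n$. By Lemma~\ref{lem:value}(b), the selected options have the following form.
\begin{itemize}
\item Agent $1$ has $h=2$ and selects an option with $\ell\le\ell_1$. Her open cells are $(m_1+1)$-cells outside $\Gamma_{m_1}$, for some $m_1$ with $\ell_2\le m_1\le\ell_1$.
\item Every agent $j\ge2$ has $h=1$ and selects an option with $\ell\le\ell_2$. Her open cells are $(\ell_1+1)$-cells in $U(f_1,\ell,\ell_1)$.
\item Every agent $j\ge3$ has $\ell_0=\lambda=\ell_2$, so her option is $(\ell_2,z_j)$ for some $z_j$.
\end{itemize}
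Call an open cell of agent $i$ \emph{personal} if it is cut by $f_i$.

\paragraph{Personal cells.}
We claim that a personal cell overlaps no open cell of another agent. Let $Q$ be personal for an agent $j\ge2$. Then $Q$ belongs to the finest grid in use. Any cell of another agent's grid that overlaps $Q$ therefore contains $Q$. Such a cell is cut by $f_j$, so it is not open for that agent.

Now let $Q$ be personal for agent $1$. If $m_1=\ell_1$, the same argument applies. Otherwise $Q\subseteq T_{m_1}(f_1)$ with $\ell_2\le m_1<\ell_1$, so $Q$ is disjoint from $U(f_1,\ell,\ell_1)$ for every $\ell\le\ell_2$. This proves the claim. We give each agent the most valuable $x_Q$ fraction of each of her personal cells $Q$.

\paragraph{The remaining cells.}
An agent's density is constant on each of her other open cells $Q$. It therefore suffices to give her any $x_Q$ fraction of every $(\ell_1+1)$-cell inside $Q$. This can be done with consecutive intervals if, in each $(\ell_1+1)$-cell, the shares add up to at most $1$. By \eqref{eq:share}, agents $1$ and $2$ each have a share of at most $c_n$. This finishes the case $n=2$. For $n\ge3$, we show that the shares of agents $3,\dots,n$ add up to at most $c_n=1/3$.

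These agents all have the same usable set $U_{\ell_2}=U(f_1,\ell_2,\ell_1)$ and the same rule $S$. Their proxies are taken from the common profile
\[
\bdg=\bigl(f_1,f_2^{[\ell_2]},\dots,f_n^{[\ell_2]}\bigr).
\]
The cell averages of $S_j(\bdg)$ give one of the options of agent $j$, and $(\ell_2,z_j)$ is at least as good for her. By Lemma~\ref{lem:value}(a) and \eqref{eq:grid},
\[
\int g_jz_j\ \ge\ \int g_j\,S_j(\bdg)-2\zeta_{\ell_1}\ >\ \int g_j\,S_j(\bdg)-\xi(G_{\ell_2}).
\]
Each $z_j$ is a limit of cell averages of functions $S_j(g_j',\bdg_{-j})$. Since $g_j$ is constant on $\ell_2$-cells and the last inequality is strict, these functions eventually satisfy the hypothesis of (S3). Passing to the limit, every $\ell_2$-cell $W$ satisfies
\[
\sum_{j\ge3}\bigl(z_j(W)+\eta_{\ell_2}\bigr)\le1+2\gamma+n\eta_{\ell_2}\le1+3\gamma .
\]
By \eqref{eq:share}, the shares of these agents add up to at most $c_n$.
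\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The mechanism $M$ normalizes the reports and outputs the allocation of Lemma~\ref{lem:feasible}, making the remaining choices from left to right. Whatever agent $i$ reports, she receives a bundle from a menu that depends only on the other reports. If she reports truthfully, she receives a most valuable bundle on that menu. Hence $M$ is truthful. By Lemma~\ref{lem:value}(b), her utility is at least $\alpha(k_h)\,r_i^\epsilon(\bdf)\ge\alpha(k)\,r_i^\epsilon(\bdf)$.
\end{proof}

\section{The Loss of Derandomization}

In this section, we study the constant in Theorem~\ref{thm:main}. The loss disappears when the heights of the densities are bounded too, and a factor of two is unavoidable when they are not.

\subsection{Bounded Heights}

\begin{theorem}\label{thm:lossless}
Let $R$ be truthful in expectation, let $0<\epsilon\le1$, and let $b\ge1$. There is a deterministic mechanism $M$, truthful on all profiles, such that $v_i(M_i(\bdf))\ge(1-\epsilon)\,r_i^\epsilon(\bdf)$ for all $i$ whenever all densities are $b$-simple.
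\end{theorem}

\begin{proof}
We use the construction of Section~\ref{sec:main} with a single level. Let $\gamma=\epsilon/3$, $\eta=\gamma/n$ and $\rho=1/(1+3\gamma)$, so that $\rho\ge\max\{1/2,1-\epsilon\}$. Take a coarse grid of $G\ge4b^2/\eta$ equal cells. Refine it to a fine grid of $G'$ equal cells, with $\zeta:=2nb^2/G'\le\min\{\eta/2,\xi(G)/3\}$. Let $g_j$ be obtained by averaging $f_j$ on the coarse cells. If $f_j$ is $b$-simple, then $\|g_j-f_j\|_1\le\eta/4$.

If the report of some agent other than $i$ is not $b$-simple, agent $i$ receives nothing. Otherwise, let $S$ be the rule of Lemma~\ref{lem:smooth} for the coarse grid. The options of agent $i$ are the functions $z$ in the closure of the set of coarse cell averages of the functions $S_i(g',\bdg_{-i})$. Option $z$ lets her take a $\rho(z(W)+\eta)\le1$ fraction of each fine cell that is not cut by another report, where $W$ is the coarse cell containing it. She receives a best bundle of a best option, so $M$ is truthful provided that these bundles can be made disjoint.

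If some report is not $b$-simple, at most one agent receives anything. Suppose that all reports are $b$-simple. As in Lemma~\ref{lem:value}(a), the value of option $z$ is within $\rho\zeta$ of $\rho\int g_i(z+\eta)$. Hence the best options satisfy $\int g_iz_i>\int g_i\,S_i(\bdg)-\xi(G)$. By (S3) and the limit argument in Lemma~\ref{lem:feasible}, the shares in each fine cell add up to at most $\rho(1+2\gamma+n\eta)=1$. A fine cell cut by $f_i$ is open to nobody else, and on the remaining fine cells every density is constant. So the bundles can be made disjoint.

Finally, let $u=\int f_i\,S_i(f_i,\bdg_{-i})$. The option obtained by averaging $S_i(f_i,\bdg_{-i})$ is worth at least $\rho\,(u+\eta-2\|g_i-f_i\|_1-\zeta)\ge\rho u$. Since $\gamma+\eta/4\le\epsilon$, (S2) gives $u\ge r_i^\epsilon(\bdf)$.
\end{proof}

\subsection{Unbounded Heights}

An agent who cares almost only about a narrow interval will, under a randomized mechanism, give up the rest of the cake for a slightly better chance at that interval. A deterministic mechanism cannot offer this trade once one of her large bundles contains the interval.

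\begin{theorem}\label{thm:half}
For every $n\ge2$ and $\beta>1/2$, there are a mechanism $R$ that is truthful in expectation and an $\epsilon>0$ with the following property. No deterministic truthful mechanism gives every agent $i$ at least $\beta\cdot r_i^\epsilon(\bdf)$ on all normalized profiles with at most three pieces per density.
\end{theorem}

\begin{proof}
Choose $\delta>0$ such that $1/\delta$ is an integer and $2\beta(1-2\delta)>1$, and let $\epsilon=\delta/4$. Divide the cake into intervals of length $\delta$, which we call blocks. The mechanism $R$ gives agent $1$ her favorite among the following: any single block, or a lottery that yields the whole cake with probability $1-\delta$ and nothing otherwise. Agent $2$ receives the rest. This mechanism is truthful in expectation.

Suppose that $M$ has the stated guarantee, and let all agents other than agent $1$ have the uniform density. If agent $1$ is also uniform, then $r_1^\epsilon\ge(1-\delta)(1-\epsilon)\ge1-2\delta$. So $M$ gives her a bundle $A$ with $|A|\ge\beta(1-2\delta)$. Choose an interval $I\subseteq A$ of positive length inside one block, and change the density of agent $1$ to
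\[
f_1=\epsilon+(1-\epsilon)\,\mathbf 1_I/|I| .
\]
Let $A'$ be her new bundle. She could obtain $A$ by reporting the uniform density, so
\[
\epsilon|A'|+1-\epsilon\ \ge\ v_1(A')\ \ge\ v_1(A)=\epsilon|A|+1-\epsilon .
\]
Thus $|A'|\ge\beta(1-2\delta)$.

At any profile within $\epsilon$ of the new one, agent $1$ values the block containing $I$ at no less than $1-2\epsilon$, and the lottery at no more than $(1-\delta)(1+\epsilon)<1-2\epsilon$. So $R$ gives her a single block, and $r_2^\epsilon\ge1-\delta-\epsilon\ge1-2\delta$. Therefore $M$ also gives agent $2$ a bundle of length at least $\beta(1-2\delta)$. The two bundles have total length greater than $1$, a contradiction.
\end{proof}

\section{Deterministic Nash Welfare Guarantees}

We now return to the question of \cite{BTWY23}.

\begin{theorem}\label{thm:mnw}
Let $n\ge2$.
\begin{enumerate}
\item For every positive non-increasing $\alpha$ with $\alpha(1)<1/(3e)$ and $\alpha(k)\to0$, there is a deterministic truthful mechanism that, for every $k$, is $\alpha(k)$-MNW on all profiles with at most $k$ pieces per density.
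\item For every $b\ge1$ and $\delta>0$, there is a deterministic truthful mechanism that is $(1/e-\delta)$-MNW on all profiles whose normalized densities are $b$-simple.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $R$ be the randomized PA mechanism, and let $\theta=1-n\sqrt{3\epsilon}$ for a small $\epsilon>0$. By Theorem~\ref{thm:pa} and Lemma~\ref{lem:cont}, $r_i^\epsilon(\bdf)\ge\theta\cdot\MNW_i(\bdf)/e$.

For the first part, choose $\epsilon$ so small that $\theta>3e\,\alpha(1)$, and apply Theorem~\ref{thm:main} with the function $e\alpha/\theta$. For the second part, choose $\epsilon$ so small that $(1-\epsilon)\theta/e\ge1/e-\delta$, and apply Theorem~\ref{thm:lossless}.
\end{proof}

Since $1/9<1/(3e)$, the first part gives a $1/9$-MNW guarantee up to any prescribed number of pieces. The same mechanism gives every agent a positive value on every profile.

\section{Discussion and Future Directions}

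We have shown that deterministic truthful cake cutting can imitate any mechanism that is truthful in expectation, at a cost that depends only on the number of pieces and grows arbitrarily slowly with it. Any future improvement in the randomized Nash welfare guarantee therefore carries over to deterministic mechanisms.

The main remaining question is whether the dependence on $k$ can be removed. We cannot decide this even for two agents and approximate proportionality. In our construction, the loss comes from Lemma~\ref{lem:room}: each grid that is coarse relative to an agent's breakpoints costs the other agents a constant factor. Theorem~\ref{thm:mnw} also restricts any impossibility proof. To rule out all constant guarantees, it must use profiles whose number of pieces depends on the mechanism, as the adaptive construction of \cite{BST23} does.

For $n\ge3$, the best constant in Theorem~\ref{thm:main} lies between $1/3$ and $1/2$. We reserve a separate third of each cell for the agent with the second highest level, and it is not clear that this is necessary.

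Finally, our mechanisms make very many cuts and average over exponentially many runs of $R$. It would be interesting to find an efficient version for the PA mechanism, and to see whether a Nash welfare guarantee can be combined with envy-freeness.

\appendix

\section{Proof of Lemma~\ref{lem:smooth}}\label{app:smooth}

A \emph{perturbation} is a function $p$ that is constant on each of the $G$ cells, with values in $\{0,\gamma/J,\dots,(J-1)\gamma/J\}$. For a density $g$, let $g^p=g+p\int g$, which is again a density. Every bounded measurable $x$ satisfies
\begin{equation}\label{eq:adj}
\int g^p\,x=\int g\,\Bigl(x+\int px\Bigr).
\end{equation}
Let $\E$ denote the average over all tuples $\pi=(p_1,\dots,p_n)$ of perturbations. This is a finite sum, so no randomness is involved. Write $\bdg^\pi=(g_1^{p_1},\dots,g_n^{p_n})$, and define
\[
S_i(\bdg)=\E\Bigl[R_i(\bdg^\pi)+\int p_i\,R_i(\bdg^\pi)\Bigr].
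\]
This function takes values in $[0,1+\gamma]$. By \eqref{eq:adj}, every report $g_i'$ satisfies
\begin{equation}\label{eq:Svalue}
\int g_i\,S_i(g_i',\bdg_{-i})=\E\int g_i^{p_i}\,R_i\bigl((g_i')^{p_i},\bdg^\pi_{-i}\bigr).
\end{equation}
Since $R$ is truthful in expectation, each term on the right is maximized at $g_i'=g_i$. This proves (S1). For $g_i'=g_i$, some term is at most the average, and taking $\tilde\bdg=\bdg^\pi$ for that term proves (S2).

It remains to prove (S3). Fix $j\in P$ and a cell $W$, and put
\[
x_j^\pi=R_j(\bdg^\pi),\qquad
y_j^\pi=R_j\bigl((g_j')^{p_j},\bdg^\pi_{-j}\bigr),\qquad
\Delta^\pi=\int g_j^{p_j}\,(x_j^\pi-y_j^\pi).
\]
Truthfulness of $R$ gives $\Delta^\pi\ge0$. The hypothesis of (S3) and \eqref{eq:Svalue} give $\E[\Delta^\pi]\le\xi(G)$.

Suppose that $p_j$ does not take its largest allowed value on $W$. Let $\pi^+$ be obtained from $\pi$ by raising $p_j$ by $\gamma/J$ on $W$. This leaves the other perturbed densities unchanged, and turns that of agent $j$ into $g_j^{p_j}+\tau\mathbf 1_W$, where $\tau=(\gamma/J)\int g_j\ge\gamma/(2J)$. Truthfulness of $R$ at $\bdg^{\pi^+}$ and at $\bdg^\pi$ gives, respectively,
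\[
\int\bigl(g_j^{p_j}+\tau\mathbf 1_W\bigr)\bigl(y_j^\pi-x_j^{\pi^+}\bigr)\le0
\qquad\text{and}\qquad
\int g_j^{p_j}\bigl(x_j^{\pi^+}-x_j^\pi\bigr)\le0 .
\]
Adding these inequalities yields $\tau\int_W(y_j^\pi-x_j^{\pi^+})\le\Delta^\pi$, and hence
\[
\avg_Wy_j^\pi\le\avg_Wx_j^{\pi^+}+\frac{2JG}{\gamma}\,\Delta^\pi .
\]
The map $\pi\mapsto\pi^+$ is injective. It is undefined on a $1/J$ fraction of the tuples, for which we use $y_j^\pi\le1$. Therefore
\[
\E[\avg_Wy_j^\pi]\ \le\ \E[\avg_Wx_j^\pi]+\frac1J+\frac{2JG}\gamma\,\xi(G)\ \le\ \E[\avg_Wx_j^\pi]+\frac\gamma{2n}.
\]
Since $\sum_jx_j^\pi\le1$ for every $\pi$, we obtain $\sum_{j\in P}\E[\avg_Wy_j^\pi]\le1+\gamma/2$ for every cell $W$. Averaging over the cells gives $\sum_{j\in P}\E\int y_j^\pi\le1+\gamma/2$ as well. Finally, $z_j=\E[y_j^\pi+\int p_jy_j^\pi]$ and $p_j\le\gamma$, so
\[
\sum_{j\in P}\avg_Wz_j\le(1+\gamma)(1+\gamma/2)\le1+2\gamma .
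\]
This proves (S3) and completes the proof of Lemma~\ref{lem:smooth}. \qed

\end{document}
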